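\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\subset}{\subseteq}
\newcommand{\Alg}{\mathscr{A}}
\newcommand{\Blg}{\mathscr{B}}
\newcommand{\Glg}{\mathscr{G}}
\newcommand{\Rel}{\mathscr{R}}
\newcommand{\Lin}{\mathscr{L}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\spanlin}{span}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}

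\begin{document}
\title{Duality for arbitrary quantum association schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{05E30, 05C25, 16T30, 16W50, 20G42}
\keywords{Association scheme, quantum graph, quantum group, duality, Schur multiplier, graded algebra}

\begin{abstract}
We show that a quantum association scheme has a dual after each point is replaced by $r$ points, where $r$ is the number of orbits of any finite quantum group acting semiregularly on the scheme. The case $r=1$ is Gromada's duality for translation schemes, and the trivial group gives a result for all schemes. The value of $r$ is optimal for every finite quantum group. We also show that the Petersen graph has no dual, not even a quantum one.
\end{abstract}

\maketitle

\section*{Introduction}

The adjacency matrices of an \emph{association scheme} span a space with two products, the composition and the entrywise \emph{Schur product}. Two schemes are \emph{dual} if there is a linear isomorphism between these spaces that exchanges the two products. Tamaschke and Delsarte \cite{Tam63,Del73} constructed a dual for every scheme with a regular abelian group of automorphisms. Jaeger, Matsumoto and Nomura \cite{JMN98} obtained dual pairs from type~II matrices. The duality of Bannai \cite{Ban82} applies to all schemes, but its dual object is not a scheme.

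Gromada \cite{Gro24} introduced \emph{quantum association schemes}, in which the algebra of functions on the points may be any finite-dimensional C*-algebra. His main theorem says that every \emph{translation} scheme has a dual. These are the schemes on which a finite quantum group acts regularly. Since then, quantum association schemes have been obtained from spin models and the quantum Fourier transform \cite{BHV26} and from representations of finite groups \cite{Mis26}. As far as we know, it has not been decided whether every scheme has a quantum dual, or what remains of the theorem when there is no regular action.

In this article we answer both questions. The first answer is negative, and the Petersen graph is a counterexample (Theorem~\ref{T.Petersen}). To state the second, denote by $\Alg^{[r]}$ the \emph{blow-up} of a scheme $\Alg$, in which each point is replaced by $r$ points. For a classical scheme and $r>1$, this is the wreath product with a complete graph, so it has just one more class than $\Alg$. For $r=1$ it is $\Alg$ itself. Our main result (Theorems~\ref{T.main} and~\ref{T.sharp}) is the following.

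\smallskip
\emph{Let $\Alg$ be a quantum association scheme of order $n$ that is invariant under a semiregular action of a finite quantum group $\Gamma$. Then $\Alg^{[r]}$ has a dual whenever $r$ is a multiple of $n/|\Gamma|$. For every $\Gamma$, there are infinitely many such schemes for which no other $r$ works.}
\smallskip

If $|\Gamma|=n$, we recover Gromada's theorem, with the same dual. If $\Gamma$ is trivial, the hypothesis is empty: $\Alg^{[n]}$ has a dual for every $\Alg$, and the factor $n$ cannot be lowered even for classical schemes. The method also gives duals without any blow-up for some schemes that are not translation schemes, such as the triangular graph $T(6)$ (Example~\ref{E.T6}).

The duals are built in Section~\ref{sec.models} by restricting Schur multipliers to a suitable subalgebra. This extends the mechanism behind Nomura algebras, as we explain in Remark~\ref{R.Nomura}. Section~\ref{sec.actions} applies the construction to group actions. The lower bounds are in Section~\ref{sec.optimal}, where we have to exclude all duals and not only those given by our construction. We do so by showing that a dual yields a C*-algebra graded by the classes of the scheme. We then design a scheme whose intersection numbers force such an algebra to be large.

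\section{Finite quantum spaces and their schemes}

\subsection{Finite quantum spaces}
We use the conventions of \cite{Gro24}. A \emph{finite quantum space} $X$ is given by a C*-algebra $C(X)=\bigoplus_i M_{n_i}(\C)$ with the trace $\psi_X=\sum_i n_i\Tr_i$. Its \emph{order} is $|X|=\dim C(X)=\psi_X(1)$. We write $l^2(X)$ for $C(X)$ with the inner product $\psi_X(a^*b)$, $m$ for the multiplication, and $\dag$ for adjoints of linear maps. For $A,B\in\Lin(l^2(X))$, put
$$A\bullet B=m(A\otimes B)m^\dag,\qquad A^*(x)=A(x^*)^*,\qquad I=\id,\qquad J(x)=\psi_X(x)1.$$
With $\bullet$ and $*$, the space $\Lin(l^2(X))$ is a C*-algebra with unit $J$. Left and right multiplication by $a$ are denoted by $L_a$ and $R_a$.

Throughout, $(x_j)$ is an orthonormal basis of $l^2(X)$. Then so is $(x_j^*)$, and $\sum_j x_j\otimes x_j^*$ does not depend on the basis. Expanding in the basis and using $mm^\dag=\id$, we get
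\begin{equation}\label{eq.basis}
\begin{gathered}
m^\dag(x)=\sum_j x_j\otimes x_j^*x=\sum_j xx_j\otimes x_j^*,\qquad \sum_j x_jx_j^*=1,\\
\sum_j ax_jb\otimes x_j^*=\sum_j x_j\otimes bx_j^*a.
\end{gathered}
\end{equation}
In particular,
\begin{equation}\label{eq.trace}
\Tr(AB^\dag)=\psi_X\bigl((A\bullet B^*)(1)\bigr),\qquad \Tr(L_xA)=\psi_X\bigl(x\,(A\bullet I)(1)\bigr).
\end{equation}
Suppose that $C(X)$ is a unital $*$-subalgebra of a matrix algebra. It also follows from \eqref{eq.basis} that $z\mapsto\sum_jx_jzx_j^*$ is the Hilbert--Schmidt orthogonal projection onto the commutant of $C(X)$.

\subsection{Quantum association schemes}

\begin{defn}[\cite{Gro24}]
A \emph{quantum coherent algebra} over $X$ is a subspace $\Alg\subset\Lin(l^2(X))$ containing $I$ and $J$ and closed under composition, $\bullet$, $\dag$ and $*$. It is a \emph{quantum association scheme} of order $|X|$ if it is \emph{homogeneous}. This means that $I$ is a minimal projection for $\bullet$, that is, $I\bullet\Alg\bullet I=\C I$.

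A scheme $\Blg$ over $Y$ is \emph{dual} to $\Alg$ if $|Y|=|X|=n$ and there is a linear bijection $\Phi\colon\Alg\to\Blg$ with
\begin{align*}
\Phi(AB)&=\Phi(A)\bullet\Phi(B),& n\Phi(A\bullet B)&=\Phi(A)\Phi(B),\\
\Phi(A^\dag)&=\Phi(A)^*,& \Phi(A^*)&=\Phi(A)^\dag.
\end{align*}
\end{defn}

Such a map satisfies $\Phi(I)=J$ and $\Phi(J)=nI$. If $X$ is an ordinary set, the schemes over $X$ are the Bose--Mesner algebras of the ordinary, possibly non-commutative, association schemes. We call these \emph{classical}. Until the end of Section~\ref{sec.actions}, $\Alg$ is a quantum association scheme over $X$ and $n=|X|$.

\subsection{Blow-ups}
Put $N=\{A(1)\mid A\in\Alg\}$. For classical schemes $N=\C1$, but in general homogeneity gives only the following.

\begin{lem}\label{L.N}
The space $N$ is a unital $*$-subalgebra of $C(X)$. For $a,b\in N$ and $A\in\Alg$,
\begin{enumerate}
\item $L_a,R_a\in\Alg$,
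\item $\sum_jx_jax_j^*=\frac1n\psi_X(a)1$,
\item $A\bullet(L_aR_b)=L_{a'}R_b$, where $a'=\sum_jA(x_j)ax_j^*\in N$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{eq.basis}, we have $(AJ)\bullet I=L_{A(1)}$ and $I\bullet(AJ)=R_{A(1)}$, which is (1). Since $ab=L_aL_b(1)$ and $A(1)^*=A^*(1)$, the space $N$ is a $*$-algebra. The operator $I\bullet L_a=I\bullet L_a\bullet I$ is the multiplication by $\sum_jx_jax_j^*$. This element is a scalar by homogeneity, and applying $\psi_X$ gives (2). The formula in (3) follows from \eqref{eq.basis}, and $a'=(A\bullet L_a)(1)\in N$.
\end{proof}

\begin{defn}
Let $r$ be a positive integer, and let $I_r$ and $J_r$ be the identity and the all-one matrix of size $r$. The \emph{$r$-fold blow-up} of $\Alg$ is the space
$$\Alg^{[r]}=\spanlin\{A\otimes J_r,\ L_aR_b\otimes I_r\mid A\in\Alg,\ a,b\in N\}$$
of operators on $l^2(X\times\{1,\dots,r\})=l^2(X)\otimes\C^r$.
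\end{defn}

By Lemma~\ref{L.N} and its proof, this is the smallest quantum coherent algebra containing $\Alg\otimes J_r$. It is homogeneous because $\Alg$ is, and $\Alg^{[1]}=\Alg$. If $N=\C1$, then simply $\Alg^{[r]}=\Alg\otimes J_r+\C I$.

\section{Duality by Schur multipliers}
\label{sec.models}

\subsection{Fourier models}

\begin{defn}\label{D.model}
A \emph{Fourier model} of $\Alg$ consists of a finite quantum space $Y$ and a finite-dimensional C*-algebra $D$ with a faithful tracial state $\tau$. The algebra $D$ must contain $C(X)$ and $C(Y)$ as unital $*$-subalgebras in such a way that
\begin{enumerate}
\item $\tau(y)=\psi_Y(y)/|Y|$ for $y\in C(Y)$,
\item $\sum_iy_ixy_i^*=\frac1n\psi_X(x)1$ for $x\in C(X)$, where $(y_i)$ is an orthonormal basis of $l^2(Y)$,
\item $M_A(y):=\sum_jA(x_j)\,y\,x_j^*$ lies in $C(Y)$ for $y\in C(Y)$ and $A\in\Alg$.
\end{enumerate}
The \emph{degree} of the model is $|Y|/n$.
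\end{defn}

If $C(X)$ is the diagonal subalgebra of $D=M_n(\C)$, then $M_A(y)$ is the entrywise product of $A$ and $y$. We therefore call $M_A$ a \emph{Schur multiplier}. We regard it as an operator on $l^2(Y)$.

\begin{lem}\label{L.M}
The degree of a Fourier model is an integer. Moreover, $M_J=I$ and
$$M_AM_B=M_{A\bullet B},\qquad M_A\bullet M_B=\tfrac1nM_{AB},\qquad M_A^*=M_{A^\dag},\qquad M_A^\dag=M_{A^*}.$$
\end{lem}
\begin{proof}
We have $M_J=I$ because $\sum_j\psi_X(x_j)x_j^*=1$. By \eqref{eq.basis},
$$M_AM_B(y)=\sum_{j,k}A(x_j)B(x_k)\,y\,x_k^*x_j^*=\sum_{j,k}A(x_j)B(x_j^*x_k)\,y\,x_k^*=M_{A\bullet B}(y).$$
By \eqref{eq.basis} for $Y$ and by axiom (2),
\begin{align*}
(M_A\bullet M_B)(y)&=\sum_iM_A(yy_i)M_B(y_i^*)=\sum_{j,k}A(x_j)\,y\Bigl(\sum_iy_i\,x_j^*B(x_k)\,y_i^*\Bigr)x_k^*\\
&=\frac1n\sum_{j,k}\psi_X(x_j^*B(x_k))\,A(x_j)\,y\,x_k^*=\frac1nM_{AB}(y).
\end{align*}
Next, $M_A(y^*)^*=\sum_jx_j\,y\,A(x_j)^*=\sum_jA^\dag(x_j)\,y\,x_j^*$. By axiom (1), adjoints on $l^2(Y)$ can be computed with $\tau$. This gives $M_A^\dag(y)=\sum_jA(x_j)^*yx_j$, which is $M_{A^*}(y)$ written in the basis $(x_j^*)$.

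Finally, $M_I$ is an idempotent and $M_I\bullet I=M_I\bullet M_J=\frac1nI$. By \eqref{eq.trace}, its rank is $|Y|/n$.
\end{proof}

\begin{thm}\label{T.model}
If $\Alg$ has a Fourier model of degree $r$, then $\Alg^{[r]}$ has a dual over $Y$. The duality maps $A\otimes J_r$ to $nrM_A$.
\end{thm}
\begin{proof}
Applying $\tau$ to axiom (2) gives $\tau=\psi_X/n$ on $C(X)$. Every $a\in N$ equals $M_{L_a}(1)$. Hence $N\subset C(Y)$ and $\psi_Y(a)=r\psi_X(a)$. For $a,b\in N$, define $K_{a,b}\in\Lin(l^2(Y))$ by $K_{a,b}(y)=\psi_Y(by)a$. Let $\Rel$ be the linear span of the pairs
$$p_A=(A\otimes J_r,\ nrM_A),\qquad q_{a,b}=(L_aR_b\otimes I_r,\ K_{a,b}).$$
We show that $\Rel$ is the graph of a duality.

Consider the following two $*$-algebra structures on pairs of operators:
\begin{align*}
(B,B')\circ(C,C')&=(BC,\ B'\bullet C'),&(B,B')^\dag&=(B^\dag,B'^*),\\
(B,B')\bullet(C,C')&=(B\bullet C,\ \tfrac1{nr}B'C'),&(B,B')^*&=(B^*,B'^\dag).
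\end{align*}
Lemma~\ref{L.M} gives
$$p_A^\dag=p_{A^\dag},\qquad p_A^*=p_{A^*},\qquad p_A\circ p_B=r\,p_{AB},\qquad p_A\bullet p_B=p_{A\bullet B}.$$
From the definitions, $q_{a,b}^\dag=q_{a^*,b^*}$ and $q_{a,b}^*=q_{b^*,a^*}$. By \eqref{eq.basis}, we have $(T\bullet K_{a,b})(y)=T(yb)a$ for any operator $T$, and $M_A(yb)a=M_{AL_aR_b}(y)$. Therefore
$$p_A\circ q_{a,b}=p_{AL_aR_b},\qquad q_{a,b}\circ q_{c,d}=q_{ac,db}.$$
Parts (2) and (3) of Lemma~\ref{L.N} give
$$p_A\bullet q_{a,b}=q_{M_A(a),b},\qquad q_{a,b}\bullet q_{c,d}=\tfrac1n\psi_X(bc)\,q_{a,d}.$$
The products in the opposite order are obtained by applying the involutions. So $\Rel$ is closed under all four operations.

We claim that $\Tr B=\frac1{nr}\psi_Y(B'(1))$ for every $(B,B')\in\Rel$. For $p_A$, both sides equal $r\psi_X((A\bullet I)(1))$ by \eqref{eq.trace}, since $M_A(1)=(A\bullet I)(1)\in N$. For $q_{a,b}$, both sides equal $\frac rn\psi_X(a)\psi_X(b)$ by Lemma~\ref{L.N}(2). Applying the claim to $(B,B')\circ(B,B')^\dag$ and using \eqref{eq.trace}, we get
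$$\Tr(BB^\dag)=\tfrac1{nr}\Tr(B'B'^\dag).$$
Thus $B=0$ if and only if $B'=0$. Hence $\Rel$ is the graph of a linear bijection from $\Alg^{[r]}$ onto a space $\Blg\subset\Lin(l^2(Y))$.

Since $\Rel$ is closed under the four operations, so is $\Blg$, and the bijection satisfies the duality equations. The space $\Blg$ contains $M_J=I$ and $K_{1,1}=J$. Finally, $J\Alg^{[r]}J=\C J$ translates into $I\bullet\Blg\bullet I=\C I$.
\end{proof}

\subsection{Constructing models}

\begin{lem}\label{L.sum}
The set of degrees of Fourier models of $\Alg$ is closed under addition.
\end{lem}
\begin{proof}
Given models of degrees $r_1$ and $r_2$, take $D=D_1\oplus D_2$, $C(Y)=C(Y_1)\oplus C(Y_2)$ and $\tau=(r_1\tau_1+r_2\tau_2)/(r_1+r_2)$. Embed $C(X)$ diagonally.
\end{proof}

\begin{lem}\label{L.commutant}
Let $H$ be a finite-dimensional Hilbert space, and let $C(X)$ and $\Glg$ be unital $*$-subalgebras of $\Lin(H)$. Suppose that
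\begin{enumerate}
\item for some constant $c$, each irreducible $\Glg$-module $V$ has multiplicity $c\dim V$ in $H$,
\item $\Tr(xU)=\frac1n\psi_X(x)\Tr U$ for $x\in C(X)$ and $U\in\Glg$,
\item the commutant $\Glg'$ is invariant under the Schur multipliers of all $A\in\Alg$.
\end{enumerate}
Then $C(Y)=\Glg'$ and $D=\Lin(H)$ form a Fourier model of degree $c^2\dim\Glg/n$.
\end{lem}
\begin{proof}
If $\Glg\simeq\bigoplus_iM_{d_i}(\C)$, then $\Glg'\simeq\bigoplus_iM_{cd_i}(\C)$, and the $i$-th summand of $\Glg'$ acts with multiplicity $d_i$. This gives axiom (1) of Definition~\ref{D.model} and the degree. The element $\sum_iy_ixy_i^*$ is the orthogonal projection of $x$ onto $\Glg''=\Glg$. By (2), it equals $\frac1n\psi_X(x)1$.
\end{proof}

\begin{cor}\label{C.all}
Let $C(X)=\bigoplus_iM_{n_i}(\C)$, and let $g$ be a common divisor of the $n_i$. Then $\Alg^{[n/g^2]}$ has a dual over the quantum space $M_{n/g}$. In particular, $\Alg^{[n]}$ always has a dual over $M_n$.
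\end{cor}
\begin{proof}
Let $H$ contain the $i$-th irreducible module of $C(X)$ with multiplicity $n_i/g$. Then $\dim H=n/g$ and $\Tr x=\psi_X(x)/g$. Apply Lemma~\ref{L.commutant} with $\Glg=\C$, and then Theorem~\ref{T.model}.
\end{proof}

\begin{rem}
The blow-up does not disturb the parameters that a dual of $\Alg$ should have. Let $\Alg$ be classical and commutative, with primitive idempotents $E_0=\frac1nJ,\dots,E_d$ and Krein parameters given by $E_i\bullet E_j=\frac1n\sum_kq_{ij}^kE_k$. In any Fourier model, the operators $B_j=nM_{E_j}$ are mutually orthogonal Schur projections with $B_0=I$ and $B_iB_j=\sum_kq_{ij}^kB_k$. So the Krein parameters of every such scheme are intersection numbers of a quantum association scheme. If $r>1$, this scheme has one further class $J-\sum_jB_j$.
\end{rem}

\begin{rem}\label{R.Nomura}
Let $W$ be a complex Hadamard matrix, let $C(X)$ be the diagonal matrices, and put $C(Y)=WC(X)W^{-1}$. Axioms (1) and (2) of Definition~\ref{D.model} hold. Axiom (3) says that the entrywise ratios of columns of $W$ are eigenvectors of $A$, that is, $A$ lies in the Nomura algebra of $W$. In this case Theorem~\ref{T.model} is due to \cite{JMN98}. In general, axiom (2) says that $C(X)$ is orthogonal to the commutant of $C(Y)$ in the sense of Popa \cite{Pop83}. For $X=M_g$, Corollary~\ref{C.all} needs no blow-up. The duality is then the Fourier transform known from planar algebras \cite{Jon99}, which was applied to quantum graphs in \cite{BHV26}.
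\end{rem}

\section{Schemes with a group of symmetries}
\label{sec.actions}

\subsection{Semiregular actions}
Let $\Gamma$ be a finite quantum group, that is, a finite-dimensional Hopf C*-algebra $C(\Gamma)$ with comultiplication $\Delta$ and counit $\epsilon$. An \emph{action} of $\Gamma$ on $X$ is a unital $*$-homomorphism $\delta\colon C(X)\to C(X)\otimes C(\Gamma)$ with
$$(\delta\otimes\id)\delta=(\id\otimes\Delta)\delta,\qquad(\id\otimes\epsilon)\delta=\id,\qquad(\psi_X\otimes\id)\delta=\psi_X(\cdot)1.$$
It makes $l^2(X)$ a unitary representation of $\Gamma$. Equivalently, the operators $U_\phi=(\id\otimes\phi)\delta$ form a unital $*$-representation of the dual Hopf algebra $C(\Gamma)^*$.

\begin{defn}
The scheme $\Alg$ is \emph{invariant} under the action if it commutes with all $U_\phi$. The action is \emph{semiregular} if $U_\phi\bullet I=\phi(\epsilon^\dag)I$ for all $\phi\in C(\Gamma)^*$.
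\end{defn}

For an ordinary group, $\epsilon^\dag\in C(\Gamma)$ is the indicator function of the identity. So, for an action on a set, the condition says that no other element has a fixed point. The number of orbits is then $n/|\Gamma|$.

\begin{ex}\label{E.regular}
Let $\Gamma$ act on itself by $\delta=\Delta$. Write $y*z=\Delta^\dag(y\otimes z)$ and $A_y(z)=y*z$. By \cite[Sections 4.1 and 4.4]{Gro24},
$$A_y\bullet A_z=A_{yz},\qquad A_{\epsilon^\dag}=I,\qquad y\epsilon^\dag=\epsilon(y)\epsilon^\dag,$$
so $A_y\bullet I=\epsilon(y)I$. Passing to the opposite comultiplication gives the same formula for right convolutions. Now $U_\phi^\dag$ is the right convolution by $\phi^\dag$, so taking adjoints shows that the action is semiregular. The commutant of the right convolutions is $\{A_y\mid y\in l^2(\Gamma)\}$. Hence the invariant schemes are exactly the translation schemes of \cite{Gro24}.
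\end{ex}

\begin{thm}\label{T.main}
Let $\Alg$ be a quantum association scheme of order $n$ that is invariant under a semiregular action of a finite quantum group $\Gamma$. Then $r_0=n/|\Gamma|$ is an integer, and $\Alg^{[r]}$ has a dual for every multiple $r$ of $r_0$. For $r=r_0$, one can take $C(Y)\simeq M_{r_0}(\C)\otimes C(\Gamma)^*$.
\end{thm}
\begin{proof}
We apply Lemma~\ref{L.commutant} to $H=l^2(X)$ and $\Glg=\{U_\phi\}$, with $C(X)$ acting by left multiplication. By \eqref{eq.trace} and semiregularity,
$$\Tr(L_xU_\phi)=\psi_X(x)\phi(\epsilon^\dag).$$
This gives condition (2) and shows that the character of $H$ is $\phi\mapsto n\phi(\epsilon^\dag)$. The same formula applies to Example~\ref{E.regular}, which is the regular representation of $C(\Gamma)^*$. So the character of $H$ is $r_0$ times the regular character, and (1) holds with $c=r_0$. Here $r_0$ is the multiplicity of the trivial representation, hence an integer.

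By \eqref{eq.basis}, $M_A(T)=A\bullet T$ for $T\in\Lin(H)$. The multiplication $m$ is an intertwiner of unitary representations of $\Gamma$, hence so is $m^\dag$. Thus the Schur product of two intertwiners is an intertwiner, which gives (3).

We obtain a Fourier model of degree $r_0^2|\Gamma|/n=r_0$ with $C(Y)=\Glg'\simeq M_{r_0}(\C)\otimes C(\Gamma)^*$. Lemma~\ref{L.sum} and Theorem~\ref{T.model} finish the proof.
\end{proof}

For a translation scheme, $r_0=1$ and $C(Y)=\{A_y\}$ is the algebra of the dual quantum group. The duality sends $A_x$ to the operator $A_y\mapsto nA_{xy}$. This is the dual constructed in \cite[Section~4.4]{Gro24}.

\subsection{Actions with stabilizers}
Projective representations allow us to use some actions that are not semiregular. We only need the case of a double cover. In degree one, the hypothesis below is modelled on Ostrik's description of fibre functors on group-theoretical categories \cite{Ost03}.

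\begin{prop}\label{P.spin}
Let a finite group $G$ act transitively on a classical scheme $\Alg$ by automorphisms, with point stabilizer $K$. Let $z\in K$ be a central involution of $G$. Suppose that $W$ is a non-zero unitary representation of $K$ on which $z$ acts as $-1$ and whose character vanishes outside $\{1,z\}$. Then $\Alg$ has a Fourier model of degree $2(\dim W)^2/|K|$.
\end{prop}
\begin{proof}
Let $U$ be the induced representation on $H=\bigoplus_{p\in X}H_p$, and let $\Glg$ be the span of the $U_g$. The algebra $C(X)$ acts through the projections $e_p$ onto the $H_p$. We have $\Tr(e_pU_g)=0$ unless $g\in\{1,z\}$, which gives condition (2) of Lemma~\ref{L.commutant}. It also shows that an irreducible representation $\pi$ of $G$ with $\pi(z)=-1$ has multiplicity $2\dim W\dim\pi/|K|$ in $H$. So (1) holds with $c=2\dim W/|K|$, and $\dim\Glg=|G|/2$. Finally, $M_A$ multiplies the block $(p,q)$ of an operator by $A_{pq}$. It therefore commutes with conjugation by $U_g$, which gives (3).
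\end{proof}

\begin{ex}\label{E.T6}
The triangular graph $T(6)$ is the line graph of $K_6$. The group $G=\mathrm{SL}_2(\F_5)$ acts on it transitively through the six points of the projective line. The stabilizer is the quaternion group, and its two-dimensional irreducible representation gives a model of degree one. So the scheme of $T(6)$ has a dual. The faithful irreducible representations of $G$ have dimensions $2,2,4,6$, and $c=\frac12$. Hence
$$C(Y)=\C\oplus\C\oplus M_2(\C)\oplus M_3(\C).$$

The graph has valency $8$ and the eigenvalue $2$ with multiplicity $5$. So $5\cdot2/8$ is a dual eigenvalue. As this is not an algebraic integer, there is no classical dual. Since groups of order $15$ are abelian, it follows that $T(6)$ does not give a translation scheme.
\end{ex}

\section{Optimality}
\label{sec.optimal}

\subsection{Graded algebras}
Consider a classical scheme with adjacency matrices $A_\sigma$, valencies $k_\sigma$ and intersection numbers $p_{\sigma\sigma'}^{\sigma''}$. Write $A_\sigma^\dag=A_{\sigma^*}$. The product of two subspaces of an algebra will mean the span of the products of their elements.

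\begin{defn}
A \emph{grading of degree $r$} by this scheme is a finite-dimensional C*-algebra $C$ with a vector space decomposition $C=\bigoplus_\sigma V_\sigma$ such that
$$\dim V_\sigma=rk_\sigma,\qquad V_\sigma^*=V_{\sigma^*},\qquad V_\sigma V_{\sigma'}=\bigoplus_{\sigma''\colon p_{\sigma\sigma'}^{\sigma''}\neq0}V_{\sigma''}.$$
\end{defn}

\begin{lem}\label{L.grading}
Suppose that a quantum association scheme has a dual and contains mutually orthogonal Schur projections $B_\sigma$ with
$$B_\sigma^\dag=B_{\sigma^*},\qquad B_\sigma J=rk_\sigma J,\qquad B_\sigma B_{\sigma'}=r\sum_{\sigma''}p_{\sigma\sigma'}^{\sigma''}B_{\sigma''}.$$
Then there is a grading of degree $r$.
\end{lem}
\begin{proof}
Let $\Phi$ be a duality onto a scheme over $Y$, and put $P_\sigma=\Phi(B_\sigma)/|Y|$. These are mutually orthogonal projections on $l^2(Y)$. They satisfy
\begin{equation}\label{eq.P}
P_\sigma^*=P_{\sigma^*},\qquad P_\sigma\bullet I=\frac{rk_\sigma}{|Y|}I,\qquad P_\sigma\bullet P_{\sigma'}=\frac r{|Y|}\sum_{\sigma''}p_{\sigma\sigma'}^{\sigma''}P_{\sigma''}.
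\end{equation}
Let $V_\sigma$ be the range of $P_\sigma$. The first equation gives $V_\sigma^*=V_{\sigma^*}$, and the second gives $\dim V_\sigma=rk_\sigma$ by \eqref{eq.trace}. We have $P_\sigma\bullet P_{\sigma'}=TT^\dag$ with $T=m(P_\sigma\otimes P_{\sigma'})$, so the range of this operator is $V_\sigma V_{\sigma'}$. By the third equation, $\bigoplus_\sigma V_\sigma$ is a $*$-subalgebra of $C(Y)$ with the required products.
\end{proof}

For gradings by a group, we recall the following standard facts.

\begin{lem}\label{L.strong}
Let $G$ be a finite group, and let $C=\bigoplus_{g\in G}C_g$ be a finite-dimensional C*-algebra with $C_g^*=C_{g^{-1}}$ and $C_gC_h=C_{gh}$. Write $C_e=\bigoplus_{p\in\Omega}\Lin(H_p)$. Then $G$ acts on $\Omega$, and hence on the centre $Z(C_e)$ by automorphisms $\theta_g$, so that the following hold.
\begin{enumerate}
\item For $z\in Z(C_e)$, $\theta_g(z)$ is the only element of $C_e$ with $\theta_g(z)y=yz$ for all $y\in C_g$.
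\item Every $C_e$-bimodule endomorphism of $C_g$ is a left multiplication by an element of $Z(C_e)$.
\item If all $C_g$ have the same dimension, then $\dim H_p$ is constant on orbits.
\end{enumerate}
\end{lem}
\begin{proof}
The components of a strongly graded ring are invertible bimodules with $C_g\otimes_{C_e}C_h\simeq C_{gh}$ \cite{Dad80}. Hence $C_g\simeq\bigoplus_p\Hom(H_p,H_{gp})$ for an action of $G$ on $\Omega$. This gives (1) and (2). In (3), we have $\sum_p\dim H_p\dim H_{gp}=\sum_p(\dim H_p)^2$, which is the equality case of the Cauchy--Schwarz inequality.
\end{proof}

\subsection{The Petersen graph}
The Petersen graph has no classical dual because its dual parameters are not integers (see the introduction of \cite{Gro24}). Example~\ref{E.T6} shows that such an argument cannot exclude a quantum dual.

\begin{thm}\label{T.Petersen}
Let $\Alg$ be the scheme of the Petersen graph. Then $\Alg^{[r]}$ has a dual if and only if $r\ge2$.
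\end{thm}
\begin{proof}
The group $\Z_5$ acts semiregularly, so there is a Fourier model of degree $2$. Next, let $G$ be a Schur double cover of $S_5$, in which lifts of disjoint transpositions anticommute, and let $z$ be its central involution. The stabilizer $K$ is the preimage of $S_2\times S_3$. Consider the irreducible representations of $K$ in which $z$ acts as $-1$. None is one-dimensional, and the squares of their dimensions add up to $12$. So there are three of them, each of dimension two. Their sum $W$ is half of the corresponding part of the regular representation, so its character vanishes outside $\{1,z\}$. Proposition~\ref{P.spin} gives a model of degree $2\cdot36/24=3$. By Lemma~\ref{L.sum}, there are models of all degrees $r\ge2$.

Suppose now that $\Alg$ has a dual over $Y$. The proof of Lemma~\ref{L.grading} gives an orthogonal decomposition $C(Y)=\C1\oplus V_1\oplus V_2$ into $*$-invariant spaces of dimensions $1$, $3$ and $6$, with $P_1\bullet P_1=\frac1{10}(3P_0+P_2)$. For the rest of the proof, we use the inner product given by $\tau=\psi_Y/10$.

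\emph{A basis of unitaries.} Choose a self-adjoint orthonormal basis $v_1,v_2,v_3$ of $V_1$. Define $\mu\colon M_3(\C)\to C(Y)$ by $\mu(e_{ab})=v_av_b$, where the matrix units $e_{ab}$ are taken to be orthonormal. Then $\mu\mu^\dag=3P_0+P_2$. So $\mu^\dag\mu$ has the eigenvalue $3$ on the identity matrix, the eigenvalue $1$ with multiplicity six, and a two-dimensional kernel. Hence
$$E(T)=T+\Tr(T)1-\mu^\dag\mu(T)$$
is the orthogonal projection onto $\C1\oplus\ker\mu$. Its matrix entries
$$E(e_{cd})_{ab}=\delta_{ac}\delta_{bd}+\delta_{ab}\delta_{cd}-\tau(v_bv_av_cv_d)$$
are invariant under cyclic shifts of $(b,a,c,d)$. Thus $E(e_{cd})_{ab}=E(e_{db})_{ca}$. This says that the Choi matrix of $E$ is the matrix of $E$ itself, so $E$ is completely positive. It is also unital and trace-preserving. If $E(T)=T$, then $E(T^*T)\ge T^*T$, and equality follows by taking traces. So the range of $E$ is a three-dimensional unital $*$-subalgebra of $M_3(\C)$. (This is a special case of Bisch's theorem on biprojections \cite{Bis94}.)

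Consequently, the range is spanned by the projections $\xi_p\xi_p^\dag$ for an orthonormal basis $\xi_1,\xi_2,\xi_3$ of $\C^3$. Put $u_p=\sum_a(\xi_p)_av_a$, so that $\mu(\xi_p\xi_q^\dag)=u_pu_q^*$. Then $u_pu_p^*$ is a scalar of trace one, so $u_p$ is unitary. Since $\mu$ is isometric on $\ker E$, the elements $u_pu_q^*$ with $p\ne q$ form an orthonormal basis of $V_2$. Expanding $uu^*$ shows that every unitary $u\in V_1$ is a multiple of some $u_p$. After renumbering and rescaling, we may thus assume that $u_1=u_1^*$, and that either $u_3=u_2^*$ or all the $u_p$ are self-adjoint.

\emph{The algebra $C(Y)$.} The $u_p$ generate $C(Y)$. The products $u_1u_2$ and $u_2u_1$ are different basis elements, so $C(Y)$ is not commutative. It is not $\C\oplus M_3(\C)$ either, since there $\psi_Y(u_1)\equiv\pm1\pmod3$, whereas $\psi_Y(u_1)=0$. So $C(Y)$ is $\C^6\oplus M_2(\C)$ or $\C^2\oplus M_2(\C)\oplus M_2(\C)$.

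For irreducible representations $\pi,\pi'$, put $\Lambda(T)=\sum_p\pi(u_p)T\pi'(u_p)^*$. Then
$$(\Lambda^2+\Lambda-2)(T)=\sum_w\pi(w)T\pi'(w)^*,$$
where $w$ runs through the orthonormal basis $\{1\}\cup\{u_p\}\cup\{u_pu_q^*\}_{p\ne q}$. The right-hand side is a multiple of the projection of $T$ onto the intertwiners. So all eigenvalues of $\Lambda$ lie in $\{1,-2\}$ if $\pi\not\simeq\pi'$. If $\pi=\pi'$, the same holds on traceless matrices. For two-dimensional $\pi=\pi'$, we identify the traceless self-adjoint matrices with $\mathbb R^3$, on which conjugation by a unitary is a rotation.

\emph{The case $u_3=u_2^*$.} Take a two-dimensional $\pi$. Neither $\pi(u_1)$ nor $\pi(u_2)$ is a scalar. So they give a half-turn about a unit vector $e$ and a non-trivial rotation by an angle $\phi$ about a unit vector $f$. Hence
$$\Lambda=(2\cos\phi-1)+2ee^{\rm T}+(2-2\cos\phi)ff^{\rm T}.$$
A vector orthogonal to $e$ and $f$ has the eigenvalue $2\cos\phi-1\neq1$, so $\cos\phi=-\frac12$. Then $\Tr\Lambda=-1$, which is not a sum of three numbers from $\{1,-2\}$.

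\emph{The case of self-adjoint $u_p$.} Take any two-dimensional $\pi$. If some $\pi(u_p)$ were a scalar, the other two would give half-turns. Then $\Lambda=2ee^{\rm T}+2ff^{\rm T}-1$ would have the eigenvalue $-1$. So all $\pi(u_p)$ are traceless, and $\psi_Y(u_p)=0$ gives $\sum_\chi\chi(u_p)=0$, where $\chi$ runs through the one-dimensional representations.

For $\chi\ne\chi'$, the number $\Lambda=\sum_p\chi(u_p)\chi'(u_p)$ is odd, so it equals $1$. Thus $\chi$ and $\chi'$ differ on exactly one $u_p$. Three sign vectors cannot pairwise differ in exactly one place, so there are just two such representations. They agree on some $u_p$, which contradicts $\sum_\chi\chi(u_p)=0$.
\end{proof}

\subsection{A family of rigid schemes}
We now construct classical schemes that need the full blow-up. They are glued from copies of an abelian group along common quotients. Such gluings, and their relation to amalgams of groups that may collapse, were studied by Hirasaka, Kim and Ponomarenko \cite{HKP18}. We need a particular one in which the collapse is complete, also for projective representations.

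Fix a prime $\ell\ge41$ and put $h=(\ell-1)/2$. Let $S\subset\F_\ell$ consist of $0$ and the non-squares, so $|S|=h+1$. Since $|S|>\ell/2$, any two elements of $\F_\ell$ lie in a common translate of $S$. For $\gamma\in\F_\ell$, put $S_\gamma=\{s\in S\mid s+\gamma\in S\}$. Consider the polynomials
$$\tilde Q(x)=x^h-1,\qquad Q(x)=\tilde Q(x)/(x-1)$$
over $\F_\ell$. The roots of $\tilde Q$ are the elements outside $S$. The roots of $Q$ are the same, except that $Q(1)\ne0$.

\begin{lem}\label{L.squares}
For non-zero $\gamma,\gamma'\in\F_\ell$, the set $S\setminus(S_\gamma\cup S_{\gamma'})$ has at least three elements.
\end{lem}
\begin{proof}
It suffices to treat $\gamma\ne\gamma'$. Let $\chi$ be the quadratic character. Hasse's bound \cite[Theorem~V.1.1]{Sil09} gives $\bigl|\sum_s\chi(s(s+\gamma)(s+\gamma'))\bigr|\le2\sqrt\ell$. Also $\sum_s\chi(s+a)\chi(s+b)=-1$ for $a\neq b$. Hence
$$\sum_{s\in\F_\ell}(1-\chi(s))(1+\chi(s+\gamma))(1+\chi(s+\gamma'))\ge\ell+1-2\sqrt\ell.$$
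The terms with $s\in\{0,-\gamma,-\gamma'\}$ are at most $4$. Any other term equals $8$ if $s$ lies in our set and $0$ otherwise. So the set has at least $(\ell-11-2\sqrt\ell)/8>2$ elements.
\end{proof}

\begin{lem}\label{L.vanish}
Let $f$ be a function from $\F_\ell$ to a vector space over $\F_\ell$. Suppose that
$$\sum_{s\in S}Q(s)f(g+s)=\sum_{s\in S}\tilde Q(s)f(g+s)=0$$
for at least $h+1$ values of $g\in\F_\ell$. Then $f=0$.
\end{lem}
\begin{proof}
The second sum equals $\sum_{i\in\F_\ell}\tilde Q(i-g)f(i)$. This is a polynomial in $g$ of degree at most $h$, so it vanishes for all $g$. Since $h<\ell$, the translates of $\tilde Q$ span all polynomials of degree at most $h$. Hence $\sum_iF(i)f(i)=0$ for every such polynomial $F$.

The first sum therefore equals
$$\sum_{i\in\F_\ell}Q(i-g)f(i)-Q(1)f(g+1)=-Q(1)f(g+1).$$
So $f$ is supported on at most $\ell-(h+1)=h$ points. Taking for $F$ the Lagrange interpolation polynomials of the support, we get $f=0$.
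\end{proof}

Define
$$T=\Bigl\{a\in\F_\ell^S\Bigm|\sum_{s\in S}Q(s)a_s=\sum_{s\in S}\tilde Q(s)a_s=0\Bigr\},\qquad\zeta(a)=\sum_{s\in S}s^2Q(s)a_s.$$
By the Vandermonde determinant, these three linear forms are independent on any three coordinates. So $|T|=\ell^{h-1}$. Moreover, if $U\subset S$ omits at least three elements, then
\begin{equation}\label{eq.onto}
T\to\F_\ell^U\times\F_\ell,\quad a\mapsto(a|_U,\zeta(a))\quad\text{is surjective.}
\end{equation}
Our point set is
$$X_\ell=\{(g+\ell\zeta(a),\,a)\mid g\in\{0,\dots,\ell-1\},\ a\in T\}\subset\Z_{\ell^2}\times T.$$
It has $\ell|T|=\ell^h$ elements. The points with a given first coordinate form a coset of $\ker\zeta$ in $T$.

For $x=(k,a)$ and $y=(k',b)$, let $\gamma$ be the residue of $k'-k$ modulo $\ell$. Define the \emph{colour}
$$\sigma(x,y)=\bigl(k'-k,\ (b_s-a_{s+\gamma})_{s\in S_\gamma}\bigr).$$
We say that this colour \emph{lies over} $\gamma$. The colours over $0$ are the pairs $(\ell\zeta(t),t)$ with $t\in T$. They have valency one, and we identify them with the elements of $T$.

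\begin{prop}\label{P.scheme}
The colour classes form an association scheme $\Alg_\ell$ on $X_\ell$. Let $\sigma=(j,u)$, $\sigma'=(j',u')$ and $\sigma''=(j'',u'')$ be colours, the first two lying over $\gamma$ and $\gamma'$. Then $p_{\sigma\sigma'}^{\sigma''}\ne0$ if and only if $j''=j+j'$ and
\begin{equation}\label{eq.product}
u''_s=u_{s+\gamma'}+u'_s\qquad\text{whenever }s,\ s+\gamma',\ s+\gamma'+\gamma\in S.
\end{equation}
\end{prop}
\begin{proof}
The colour $(0,0)$ is the diagonal, and $\sigma(x,y)$ determines $\sigma(y,x)$. Fix $x=(k,a)$ and $z=(k'',c)$ with $\sigma(x,z)=\sigma''$. We count the points $y=(k',b)$ with $\sigma(x,y)=\sigma$ and $\sigma(y,z)=\sigma'$.

We need $j''=j+j'$ and $k'=k+j$, and the latter prescribes $\zeta(b)$. The remaining conditions are
$$b_s=a_{s+\gamma}+u_s\quad(s\in S_\gamma),\qquad b_s=c_{s-\gamma'}-u'_{s-\gamma'}\quad(s\in S_{-\gamma'}).$$
They agree on $S_\gamma\cap S_{-\gamma'}$ exactly when \eqref{eq.product} holds. Suppose that they agree. If $\gamma=0$ or $\gamma'=0$, there is exactly one solution, namely $y=(k+j,a+u)$ or $y=(k''-j',c-u')$, respectively. Otherwise, Lemma~\ref{L.squares} allows us to apply \eqref{eq.onto} to $U=S_\gamma\cup S_{-\gamma'}$, and there are $|T|/\ell^{|U|+1}$ solutions. In all cases, the number depends only on the three colours.
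\end{proof}

\subsection{The lower bound}

\begin{prop}\label{P.rigid}
The degree of any grading by $\Alg_\ell$ is divisible by $\ell^h$.
\end{prop}
\begin{proof}
Let $C=\bigoplus_\sigma V_\sigma$ be a grading of degree $r$. For $j\in\Z_{\ell^2}$, let $C^{(j)}$ be the sum of the $V_\sigma$ such that $\sigma$ has first coordinate $j$. For $\gamma\in\F_\ell$, let $C_\gamma$ be the sum of the $V_\sigma$ with $\sigma$ over $\gamma$. Every element of $\Z_{\ell^2}$ is the first coordinate of exactly $|T|/\ell$ points. Hence $C^{(j)}C^{(j')}=C^{(j+j')}$ and $\dim C^{(j)}=r|T|/\ell$. So Lemma~\ref{L.strong} applies both to $(C^{(j)})$ and to $(C_\gamma)$. We write $\theta_\gamma$ for the resulting action of $\F_\ell$ on the centre $Z$ of $C_0=\bigoplus_{t\in T}V_t$.

Put $\omega=e^{2\pi i/\ell}$. For $s\in S_\gamma$, let $\beta_{\gamma,s}\colon C_\gamma\to C_\gamma$ be the linear map that multiplies $V_{(j,u)}$ by $\omega^{u_s}$. Put $\alpha_s=\beta_{0,s}$ for $s\in S$. By \eqref{eq.product}, the $\alpha_s$ are commuting $*$-automorphisms of $C_0$, and
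\begin{equation}\label{eq.beta}
\beta_{\gamma,s}(byb')=\alpha_{s+\gamma}(b)\,\beta_{\gamma,s}(y)\,\alpha_s(b')\qquad(b,b'\in C_0,\ y\in C_\gamma).
\end{equation}
By the definition of $T$,
\begin{equation}\label{eq.alpha}
\alpha_s^\ell=\id,\qquad\prod_{s\in S}\alpha_s^{Q(s)}=\prod_{s\in S}\alpha_s^{\tilde Q(s)}=\id.
\end{equation}

\emph{Step 1: the $\alpha_s$ are inner.} Apply $\beta_{\gamma,s}$ to the equation $yz=\theta_\gamma(z)y$, where $z\in Z$. By \eqref{eq.beta} and Lemma~\ref{L.strong}(1), we get $\theta_\gamma\alpha_s=\alpha_{s+\gamma}\theta_\gamma$ on $Z$ for $s\in S_\gamma$.

Recall that $0\in S$, and define the automorphisms $f(i)=\theta_i\alpha_0\theta_{-i}$ of $Z$ for $i\in\F_\ell$. Then $f(g+s)=\theta_g\alpha_s\theta_{-g}$ for all $g\in\F_\ell$ and $s\in S$. Any two elements of $\F_\ell$ lie in a common translate of $S$, so all the $f(i)$ commute. They generate an abelian group of exponent dividing $\ell$, which is a vector space over $\F_\ell$. By \eqref{eq.alpha}, the hypothesis of Lemma~\ref{L.vanish} holds for every $g$. So all the $f(i)$ are trivial.

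Thus each $\alpha_s$ fixes $Z$ pointwise. Since $C_0$ is finite-dimensional, there are unitaries $w_s\in C_0$ with $\alpha_s(b)=w_sbw_s^{-1}$.

\emph{Step 2: the $w_s$ commute.} As the $\alpha_s$ commute, we have $\alpha_s(w_{s'})=\kappa(s,s')w_{s'}$ with $\kappa(s,s')\in Z$. Evaluating \eqref{eq.alpha} at $w_{s'}$ gives
\begin{equation}\label{eq.kappa}
\kappa(s,s')^\ell=1,\qquad\prod_{s\in S}\kappa(s,s')^{Q(s)}=\prod_{s\in S}\kappa(s,s')^{\tilde Q(s)}=1.
\end{equation}

Let $s,s'\in S_\gamma$. By \eqref{eq.beta}, the map $y\mapsto w_{s'+\gamma}^{-1}\beta_{\gamma,s'}(y)w_{s'}$ is a bimodule endomorphism of $C_\gamma$. By Lemma~\ref{L.strong}(2), there is $z\in Z$ with $\beta_{\gamma,s'}(y)=zw_{s'+\gamma}\,y\,w_{s'}^{-1}$ for all $y\in C_\gamma$. Applying $\beta_{\gamma,s}$ and using \eqref{eq.beta} and Step 1, we get
$$\beta_{\gamma,s}\beta_{\gamma,s'}(y)=\kappa(s+\gamma,s'+\gamma)\,\beta_{\gamma,s'}\beta_{\gamma,s}(y)\,\kappa(s,s')^{-1}.$$
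But $\beta_{\gamma,s}$ and $\beta_{\gamma,s'}$ are commuting bijections. Hence
$$\kappa(s+\gamma,s'+\gamma)=\theta_\gamma(\kappa(s,s')).$$

For $i,i'\in\F_\ell$, choose $g$ with $i,i'\in g+S$ and put $f(i,i')=\theta_g(\kappa(i-g,i'-g))$. By the last equation, this does not depend on $g$. The values lie in the group of $\ell$-th roots of unity in $Z$, which is a vector space over $\F_\ell$. Fix $i'$. By \eqref{eq.kappa}, the function $f(\cdot,i')$ satisfies the hypothesis of Lemma~\ref{L.vanish} for the $h+1$ values $g\in i'-S$. So $f$ is trivial, and $\kappa(s,s')=f(s,s')=1$.

\emph{Step 3: the factor $|T|$.} Choose $S'\subset S$ such that the coordinates $t_s$ with $s\in S'$ form a basis of the dual space of $T$. Each $w_s^\ell$ is central. After multiplying $w_s$ by a central unitary, we may assume that $w_s^\ell=1$. By Step 2, there are mutually orthogonal projections $e_t\in C_0$, $t\in T$, with sum $1$ and $w_s=\sum_t\omega^{t_s}e_t$ for $s\in S'$. The $V_t$ are the joint eigenspaces of the corresponding $\alpha_s$. Writing $C_0=\bigoplus_{p\in\Omega}\Lin(H_p)$ and $H_{p,t}=e_tH_p$, we therefore have
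$$V_t=\bigoplus_{p\in\Omega,\ t'\in T}\Hom(H_{p,t'},H_{p,t'+t}).$$
All the $V_t$ have dimension $r$. By the equality case of the Cauchy--Schwarz inequality, $d_p:=\dim H_{p,t}$ does not depend on $t$. In particular, $d_p>0$ and
\begin{equation}\label{eq.r}
r=|T|\sum_{p\in\Omega}d_p^2.
\end{equation}

\emph{Step 4: the last factor $\ell$.} For $c\in\F_\ell$, put $H_p^c=\bigoplus_{\zeta(t)=c}H_{p,t}$. This space has dimension $d_p|T|/\ell$, and
$$C^{(0)}=\bigoplus_{p,c}\Lin(H_p^c),\qquad C^{(\ell)}=\bigoplus_{p,c}\Hom(H_p^c,H_p^{c+1}).$$
Lemma~\ref{L.strong} gives an action of $\Z_{\ell^2}$ on $\Omega\times\F_\ell$, in which the element $\ell$ maps $(p,c)$ to $(p,c+1)$. Every non-trivial subgroup of $\Z_{\ell^2}$ contains $\ell$, so the action is free. By Lemma~\ref{L.strong}(3), $d_p$ is constant on its orbits. Hence $\ell^2$ divides $\sum_{p,c}d_p^2=\ell\sum_pd_p^2$. By \eqref{eq.r}, $r$ is divisible by $\ell|T|=\ell^h$.
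\end{proof}

\begin{thm}\label{T.sharp}
Let $\Gamma$ be a finite quantum group and $\ell\ge41$ a prime. There is a quantum association scheme $\Alg$ of order $n=\ell^{(\ell-1)/2}|\Gamma|$, invariant under a semiregular action of $\Gamma$, such that $\Alg^{[r]}$ has a dual if and only if $r$ is a multiple of $n/|\Gamma|$. If $\Gamma$ is an ordinary group, then $\Alg$ is classical.
\end{thm}
\begin{proof}
Take $C(X)=C(X_\ell)\otimes C(\Gamma)$ and $\Alg=\Alg_\ell\otimes\spanlin\{I,J\}$. Let $\Gamma$ act on the second factor. This action preserves $\Alg$ and is semiregular by Example~\ref{E.regular}. So one implication is Theorem~\ref{T.main}. Conversely, suppose that $\Alg^{[r]}$ has a dual. Lemma~\ref{L.grading} applied to $B_\sigma=A_\sigma\otimes I\otimes J_r$ gives a grading of degree $r$ by $\Alg_\ell$. By Proposition~\ref{P.rigid}, $r$ is divisible by $\ell^h=n/|\Gamma|$.
\end{proof}

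\begin{rem}
Nothing is gained by replacing the blow-up with another scheme that has $\Alg_\ell$ as a quotient. Let $\Blg$ be a scheme over $X'$. Suppose that $\iota\colon C(X_\ell)\to C(X')$ is a unital $*$-homomorphism with $\psi_{X'}\iota=r\psi_{X_\ell}$ for an integer $r$ and with $\iota\Alg_\ell\iota^\dag\subset\Blg$. If $\Blg$ has a dual, then Lemma~\ref{L.grading} applies to $B_\sigma=\iota A_\sigma\iota^\dag$. So $|X'|=r|X_\ell|$ is divisible by $|X_\ell|^2$, which is the order attained in Corollary~\ref{C.all}.
\end{rem}

The schemes $\Alg_\ell$ are not commutative. For commutative schemes, Theorem~\ref{T.Petersen} shows that a blow-up can still be necessary. We do not know how large it has to be in the worst case.

\end{document}
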